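\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A Linear Spectral Bound for Independent Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zehavi and Itai conjectured that a $k$-connected graph has $k$ independent spanning trees rooted at any vertex, and Fiedler proved that the connectivity of a noncomplete graph is at least its second smallest Laplacian eigenvalue $\mu_2$. We show that every graph has $\lfloor \mu_2/8000\rfloor$ independent spanning trees rooted at any vertex. This bound involves neither the order nor the degrees of the graph, and it is best possible up to the constant. As a corollary, the conjecture holds up to a constant factor in every family of expanders. We also show that the edge version of the conjecture, due to Itai and Rodeh, holds for every graph once each edge is replaced by a suitable number of parallel copies.
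\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, $G=(V,E)$ is a simple graph with $n\ge2$ vertices and minimum degree $\delta$. We write $\lambda_2$ for the second largest eigenvalue of its adjacency matrix and $\mu_2$ for the second smallest eigenvalue of its Laplacian. Prompted by a question of Seymour, Cioab\u{a} and Wong \cite{CW} asked how many edge-disjoint spanning trees a bound on $\lambda_2$ can force. Liu, Hong, Gu, and Lai gave the following answer, which Cioab\u{a}, Ostuni, Park, Potluri, Wakhare, and Wong \cite{COPPWW} showed to be essentially tight.

\begin{thm}[\cite{LHGL}]\label{edgedisjoint}
Let $\delta\ge 2k\ge4$. If $\lambda_2<\delta-\frac{2k-1}{\delta+1}$, then $G$ has $k$ edge-disjoint spanning trees.
\end{thm}

Edge-disjoint trees protect a network against edge failures, but one vertex failure may break all of them. The corresponding notion for vertices is the following. Spanning trees $T_1,\ldots,T_k$ rooted at $r$ are \emph{independent} if, for every $v\ne r$, the $k$ paths from $v$ to $r$ in these trees are distinct and internally vertex-disjoint. Theorem \ref{edgedisjoint} rests on the packing theorem of Nash-Williams and Tutte \cite{NW,Tutte}. For independent trees, the following analog was proposed in 1989.

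\begin{conj}[\cite{ZI}]\label{ziconj}
A $k$-connected graph has $k$ independent spanning trees rooted at any given vertex.
\end{conj}

This has been proved for $k\le4$ \cite{IR,CM,ZI,CLY}. The best published bound for arbitrary $k$-connected graphs is $\Omega(k/\log^2n)$ trees, due to Censor-Hillel, Ghaffari, Giakkoupis, Haeupler, and Kuhn \cite{CGGHK}. More is known for random graphs \cite{HLMPW,DFKPY} and for $(n,d,\lambda)$-graphs, which are $d$-regular graphs whose nontrivial eigenvalues have absolute value at most $\lambda$. Dragani\'c and Krivelevich \cite{DK} found about $d/\ln d$ trees when $d/\lambda$ is a large constant. Dragani\'c, Frankston, Krivelevich, Pokrovskiy, and Yepremyan removed the logarithm under a stronger assumption.

\begin{thm}[\cite{DFKPY}]\label{pseudo}
Fix $\varepsilon>0$. An $(n,d,\lambda)$-graph with $d/\lambda=\omega(\log d)$ and $d=o(n/\log^2n)$ has $(1-\varepsilon)d$ independent spanning trees rooted at any given vertex.
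\end{thm}

Fiedler \cite{Fiedler} proved that a noncomplete graph has connectivity at least $\mu_2$. Conjecture \ref{ziconj} therefore predicts a number of trees that is linear in $\mu_2$, whatever the order and the degrees of the graph may be. We prove this prediction up to a constant factor. Let $e(X,Y)$ be the number of edges between disjoint sets $X$ and $Y$, and let
\[
h(G)=\min_{0<|X|\le n/2}\frac{e(X,V\setminus X)}{|X|}
\]
be the isoperimetric number of $G$.

\begin{thm}\label{main}
Let $k\ge1$ be an integer. If $h(G)\ge4000k$, then $G$ has $k$ independent spanning trees rooted at any given vertex. In particular, this holds if
\[
\mu_2\ge8000k\qquad\text{or}\qquad\lambda_2\le\delta-8000k.
\]
\end{thm}

The linear dependence is optimal, since the join of $K_t$ with at least two isolated vertices has $\mu_2=t$ and connectivity $t$. Theorem \ref{pseudo} has a better constant where it applies, but it needs regularity and a spectral gap of $(1-o(1))d$. For general graphs, we know of no earlier bound that tends to infinity with $\mu_2$ uniformly in $n$. We do not prove a linear bound in terms of connectivity alone.

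Rooted spanning trees are \emph{edge-independent} if the paths from each vertex to the root are edge-disjoint. Itai and Rodeh \cite{IR} conjectured that a $k$-edge-connected graph has $k$ such trees. This has been proved for $k\le4$ (see \cite{HT}), while the Nash-Williams/Tutte theorem supplies $\lfloor k/2\rfloor$ trees. Our second result is the fractional form of their conjecture, with no loss and no spectral assumption. Let $NG$ denote the multigraph obtained from $G$ by replacing each edge with $N$ parallel copies.

\begin{thm}\label{fractional}
For every $k$-edge-connected multigraph $G$ and vertex $r$, there is an integer $N\ge1$ such that $NG$ has $Nk$ edge-independent spanning trees rooted at $r$.
\end{thm}

In Section \ref{orderings}, we show that independent trees can be read off from a suitable ordering of the vertices (Lemma \ref{ordering}). In Section \ref{construction}, we describe a greedy procedure that searches for such an ordering, and in Section \ref{bound}, we prove that it succeeds. Section \ref{application} treats expanders and explains why the method of \cite{CGGHK,DK} cannot give Theorem \ref{main}. Section \ref{edge} contains the proof of Theorem \ref{fractional}.

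Several ingredients have precedents. Lemma \ref{ordering} keeps paths apart by confining them to disjoint cones, as in Schnyder's drawings of planar graphs \cite{Schnyder}; compare also the convex embeddings of Linial, Lov\'asz, and Wigderson \cite{LLW}. Our cones are the sectors of a tropical hyperplane \cite{DS}. Reaching disjoint connected sets by paths of length two is an idea from \cite{HLMPW,DFKPY}. We grow these sets in the manner of Guha and Khuller \cite{GK}, and our cleaning step is a form of expander pruning \cite{SW}. To the best of our knowledge, Lemma \ref{ordering} itself is new.

\section{Vertex Orderings}\label{orderings}

Fix $k\ge2$ and write $[k]=\{1,\ldots,k\}$. The cones
\[
K_i=\{y\in\mathbb{R}^k\mid y_i>y_j\text{ for all }j\ne i\},\qquad i\in[k],
\]
are pairwise disjoint, are closed under addition, and do not contain $0$. We will place the vertices in $\mathbb{R}^k$ so that the $i$th tree always moves in a direction belonging to $K_i$.

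Call a family of real numbers \emph{generic} if it is linearly independent over $\mathbb{Q}$. Every nonempty open subset of $\mathbb{R}^m$ contains a point whose coordinates extend a given finite generic family to a larger one. We need the following strict form of duality for the assignment problem.

\begin{lem}\label{assignment}
Let $I$ and $P$ be nonempty finite sets of equal size, and let $y(u)\in(\mathbb{R}\cup\{-\infty\})^I$ for each $u\in P$. Suppose that the finite entries form a generic family, and that there is a bijection $\sigma:I\to P$ with every $y_i(\sigma(i))$ finite. Then $\sigma$ can be chosen so that the points $p\in\mathbb{R}^I$ satisfying
\[
y_i(\sigma(i))-p_i>y_j(\sigma(i))-p_j\qquad\text{for all distinct }i,j\in I
\]
form a nonempty open set.
\end{lem}

\begin{proof}
Choose $\sigma$ to maximize $\sum_iy_i(\sigma(i))$. The maximizer is unique by genericity. Form a digraph on $I$ with an arc $i\to j$ of length $\ell_{ij}=y_i(\sigma(i))-y_j(\sigma(i))$ whenever $j\ne i$ and this number is finite. Rotating the assignment along a directed cycle lowers the sum by the length of the cycle, so every cycle has positive length. This remains true after all lengths are reduced by a small $\varepsilon>0$. Let $p_i$ be the least reduced length of a walk starting at $i$, the trivial walk included. Then $p_i-p_j\le\ell_{ij}-\varepsilon$ on every arc, which gives the required inequalities. They clearly define an open set.
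\end{proof}

\begin{lem}\label{ordering}
Let $V$ be linearly ordered with $r$ highest, and let $s_1,\ldots,s_k$ be distinct neighbors of $r$. Suppose each $v\ne r$ is given a set $J(v)\subseteq[k]$, with $J(s_i)=\{i\}$, such that the following hold.
\begin{enumerate}
\item[(i)] Each $v\ne r$ has at least $k-|J(v)|$ neighbors below it.
\item[(ii)] Each $v\notin\{r,s_1,\ldots,s_k\}$ has distinct neighbors $u_i\ne r$ above it, one for each $i\in J(v)$, with $i\in J(u_i)\subseteq J(v)$.
\end{enumerate}
Then $G$ has $k$ independent spanning trees rooted at $r$.
\end{lem}

\begin{proof}
We define a parent $\pi_i(v)$ for all $v\ne r$ and $i\in[k]$, beginning with $\pi_i(s_i)=r$. All real numbers chosen below are chosen so that together they form a generic family.

First pass through $V\setminus\{r\}$ from top to bottom, choosing a vector $a(v)\in\mathbb{R}^{J(v)}$ for each $v$. If $v$ is one of the $s_i$ or $J(v)$ is empty, there is no constraint. Otherwise apply Lemma \ref{assignment} with $I=J(v)$, with $P$ the set of neighbors from (ii), and with $y(u)$ equal to $a(u)$ on $J(u)$ and to $-\infty$ elsewhere. Choose $a(v)$ in the resulting open set, and let $\pi_i(v)=\sigma(i)$ for $i\in J(v)$. Then $u=\pi_i(v)$ is above $v$, satisfies $i\in J(u)\subseteq J(v)$, and
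\begin{equation}\label{up}
a_i(u)-a_i(v)>a_j(u)-a_j(v)\qquad\text{for all }j\in J(u)\setminus\{i\}.
\end{equation}

Next pass through $V\setminus\{r\}$ from bottom to top, choosing a point $x(v)\in\mathbb{R}^k$ for each $v$. If $I=[k]\setminus J(v)$ is nonempty, let $P$ consist of $|I|$ neighbors below $v$, which exist by (i). Apply Lemma \ref{assignment} to the restrictions of their points to $I$. Choose $(x_i(v))_{i\in I}$ in the resulting open set, and let $\pi_i(v)=\sigma(i)$ for $i\in I$. Then $u=\pi_i(v)$ satisfies
\begin{equation}\label{down}
x_i(u)-x_i(v)>x_j(u)-x_j(v)\qquad\text{for all }j\in I\setminus\{i\}.
\end{equation}
For $i\in J(v)$, set $x_i(v)=M_v+a_i(v)$, where $M_v$ is chosen so large that
\begin{equation}\label{large}
x_i(v)-x_i(w)>x_j(v)-x_j(w)\qquad\text{for all $w$ below $v$, $i\in J(v)$, and $j\notin J(v)$.}
\end{equation}
The coordinates of the points defined so far still form a generic family, so the pass can continue.

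We claim that $x(u)-x(v)\in K_i$ whenever $u=\pi_i(v)\ne r$. Let $j\ne i$, and compare coordinates $i$ and $j$ of $x(u)-x(v)$. Suppose $i\notin J(v)$, so that $u$ is below $v$. The required inequality is \eqref{down} if $j\notin J(v)$. If $j\in J(v)$, it is \eqref{large} with $w=u$ and with $i$ and $j$ exchanged. Now suppose $i\in J(v)$, so that $u$ is above $v$. If $j\in J(u)$, then $i,j\in J(u)\subseteq J(v)$, the constants $M_u$ and $M_v$ cancel, and the inequality is \eqref{up}. If $j\notin J(u)$, it is \eqref{large} for the vertex $u$, with $w=v$. This proves the claim.

Since $K_i$ is closed under addition and does not contain $0$, following $\pi_i$ never repeats a vertex, and so leads to $r$. Thus $\pi_i$ defines a spanning tree. The internal vertices of its path from $v$ to $r$ have their points in $x(v)+K_i$, and these sets are disjoint for different $i$. Finally, this path is a single edge only when $v=s_i$, so the $k$ paths are distinct.
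\end{proof}

Three kinds of vertices will occur when we apply the lemma. Vertices with $J(v)=\{i\}$ will form a connected set leading to $s_i$. Some vertices with $J(v)=[k]$ will sit at the bottom of the order and reach every such set in two steps. Every other vertex will simply have $k$ neighbors below it, and need not be close to any of these sets.

\section{Construction}\label{construction}

In this section and the next, $k\ge2$ and $h(G)\ge4000k$. Note that $n>\delta\ge h(G)$. Fix a root $r$ and distinct neighbors $s_1,\ldots,s_k$ of $r$. Let $d(v)$ be the degree of $v$, and let $d_U(v)$ be its number of neighbors in $U$. For $X\subseteq V$, let $\vol(X)=\sum_{v\in X}d(v)$, and let $N(X)$ be the set of all vertices having a neighbor in $X$.

\subsection{States}

A set $X\subseteq U$ is \emph{loose} in $U$ if $0<|X|\le n/2$ and each vertex of $X$ has fewer than $4k$ neighbors in $U\setminus X$. A vertex $v\in U$ is \emph{depleted} in $U$ if $d_U(v)<d(v)/3$. We call $U$ \emph{clean} if it has no loose set and no depleted vertex. The set $V$ is clean because $h(G)\ge4k$. If $U$ is clean, then
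\begin{equation}\label{clean}
d_U(v)\ge4k\quad\text{and}\quad d_U(v)\ge d(v)/3\qquad\text{for all }v\in U.
\end{equation}
Moreover, $G[U]$ is connected, since each of its components has more than $n/2$ vertices.

A \emph{state} consists of a set $U\subseteq V$ called the \emph{core}, a linear order on $V\setminus U$, disjoint \emph{classes} $C_1,\ldots,C_k\subseteq V\setminus U$ with union $C$, and a set of \emph{seeds} in $V\setminus(U\cup C)$. In the initial state, $U=V$ and everything else is empty. Every later state will have the following properties.
\begin{enumerate}
\item[(S1)] The core is clean and nonempty.
\item[(S2)] The root is the highest vertex outside $U$, and is neither a seed nor in $C$. Every other vertex $v\notin U$ has at least $k$ neighbors that lie in $U$ or below $v$.
\item[(S3)] We have $s_i\in C_i$, and every other vertex of $C_i$ has a neighbor in $C_i$ above it.
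\item[(S4)] There are distinct vertices $f_i\in U\cap N(C_i)$ for $i\in[k]$, called \emph{footholds}.
\end{enumerate}

\subsection{Rounds}

Each round removes some vertices from the core and places them below all vertices removed in earlier rounds. A vertex can join a class or become a seed only in the round in which it is removed. A round has three steps, and throughout it $U$ denotes the core at its start.

\medskip\noindent\textbf{Step 1.} Call $v\in U$ \emph{$i$-fresh} if more than a quarter of its neighbors in $U$ lie outside $N(C_i)$. Let $z$ be a vertex of $U$ with $d(z)$ largest. Choose $W\subseteq U$ by the first rule that applies.
\begin{enumerate}
\item[(a)] In the initial state, let $W=\{r,s_1,\ldots,s_k\}$ and put each $s_i$ in $C_i$.
\item[(b)] If some foothold $f_i$ is $i$-fresh, let $W=\{f_i\}$ and add $f_i$ to $C_i$.
\item[(c)] If $z$ is $i$-fresh for some $i$, take a shortest path $v_0v_1\cdots v_\ell$ in $G[U]$ from $U\cap N(C_i)$ to $v_\ell=z$. Let $W$ be its vertex set, and add $W$ to $C_i$.
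\item[(d)] Otherwise let $W=\{z\}$ and make $z$ a seed. For each $i$, record the set $R_i(z)$ of neighbors of $z$ that now lie in $U\cap N(C_i)$. Note that $|R_i(z)|\ge\frac34d_U(z)$.
\end{enumerate}
Place $W$ below $V\setminus U$. In case (a), put $r$ on top, and in case (c), put $v_0,\ldots,v_\ell$ in descending order.

\begin{lem}\label{stepone}
We have $|W|\le n/2$, and each vertex of $U$ has at most $k+1$ neighbors in $W$. After Step 1, there are distinct vertices $g_i\in(U\setminus W)\cap N(C_i)$ for $i\in[k]$.
\end{lem}

\begin{proof}
The first sentence is clear except in case (c). There, each vertex of $U$ has at most $3\le k+1$ neighbors in $W$, because the path is shortest. Hence $4k|W|\le3n$ by \eqref{clean}.

In case (a), each $s_i$ has at least $4k-(k+1)\ge k$ neighbors outside $W$, so the $g_i$ can be chosen greedily. In case (b), let $g_j=f_j$ for $j\ne i$, and let $g_i$ be a neighbor of $f_i$ in $U$ that is not a foothold. In cases (c) and (d), no $f_j$ is $j$-fresh, so $f_j$ has at least $3k$ neighbors in $U\cap N(C_j)$. At least $3k-3\ge k$ of them lie outside $W$, and we again choose greedily.
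\end{proof}

\noindent\textbf{Step 2.} Starting from $U\setminus W$, repeatedly delete a loose set or a depleted vertex of the remaining set, until a clean set $U'$ is left. Let $X=U\setminus(W\cup U')$. We continue only if $|U'|\ge n/2$. Lemma \ref{corelarge} will show that this holds whenever we need it.

\medskip\noindent\textbf{Step 3.} We now order $X$ and restore the footholds. Let $X_0=U'$, and for $t\ge1$, let $X_t$ consist of the vertices of $X\setminus(X_0\cup\cdots\cup X_{t-1})$ with at least $k$ neighbors in $X_0\cup\cdots\cup X_{t-1}$. These \emph{layers} cover $X$. Indeed, the uncovered set has size at most $n/2$, and each of its vertices has fewer than $k+(k+1)\le4k$ neighbors in the rest of $U$. If it were nonempty, it would be loose in $U$. Place $X$ below $W$, with $X_{t+1}$ above $X_t$ for each $t\ge1$.

For each $i$ with $|U'\cap N(C_i)|<k$, put a token labeled $i$ on $g_i$. Then go through $X$ from top to bottom. If the current vertex carries token $i$, add it to $C_i$ and move the token to an unoccupied neighbor in a lower layer. This is possible because there are at least $k$ neighbors in lower layers and at most $k-1$ other tokens. The tokens end at distinct vertices of $U'$, which become the footholds of their classes. Each class without a token has at least $k$ candidates for a foothold, so we can choose the remaining footholds greedily. The new core is $U'$.

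\medskip
Properties (S1), (S3), and (S4) hold for the new state by construction. For (S2), each vertex of $W$ has at least $4k-(k+1)\ge k$ neighbors in $U\setminus W$, each vertex of $X$ has at least $k$ neighbors in lower layers, and the older vertices keep the property.

\subsection{Complete states}

In a given state, call a seed $z$ \emph{good} if each set $R_i(z)$ contains at least $k$ vertices outside $C$, and \emph{bad} otherwise. Starting from the set of good seeds, repeatedly add a vertex outside $C\cup\{r\}$ that has at least $k$ neighbors in the current set. Let $A$ be the final set. The state is \emph{complete} if $U\subseteq A$. The initial state has $A=\emptyset$, so it is not complete.

\begin{lem}\label{complete}
If some state is complete, then $G$ has $k$ independent spanning trees rooted at $r$.
\end{lem}

\begin{proof}
Order $V$ from bottom to top as follows. First come the good seeds, in the order in which they were created. Next come the other vertices of $A$, in the order in which they were added. Last comes $V\setminus A$, in the order given by the state. Note that $C\cup\{r\}\subseteq V\setminus A$.

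Let $J(v)=\{i\}$ for $v\in C_i$, and let $J(v)=[k]$ for a good seed. For any other $v\ne r$, let $J(v)$ be the set of $i$ such that $v$ has a neighbor in $C_i$ above it. We check the conditions of Lemma \ref{ordering}.

Condition (i) is trivial for good seeds, and it holds for the rest of $A$ by the definition of $A$. It holds outside $A$ by (S2), since $U\subseteq A$.

Condition (ii) holds on $C$ by (S3). For a vertex that is neither in $C$ nor a good seed, it holds by the definition of $J$. Now let $z$ be a good seed, and greedily choose distinct vertices $u_i\in R_i(z)\setminus C$ for $i\in[k]$. Each $u_i$ was in the core when $z$ was created. If $u_i$ is a good seed, then it was created after $z$, so it lies above $z$, and $J(u_i)=[k]$. Otherwise $u_i$ again lies above $z$. It has a neighbor in $C_i$ that left the core in an earlier round than $z$, while $u_i$ was still in the core. This neighbor lies above $u_i$, so $i\in J(u_i)$. In both cases, $i\in J(u_i)\subseteq J(z)$.
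\end{proof}

\section{Bounding the core}\label{bound}

We first show that the classes meet only $O(kn)$ edges, however uneven the degrees are. The reason is that each extension of a class is paid for by the vertices it newly dominates, or by the vertices deleted in Step 2.

\begin{lem}\label{volume}
At all times, $\vol(C)\le58kn$. In every state, the set of bad seeds has volume at most $348kn$.
\end{lem}

\begin{proof}
The quantity $\sum_i|N(C_i)|$ never decreases and is at most $kn$. Let $\gamma$ denote its increase during the step under consideration.

Rule (a) is used once, and adds at most $kn$ to $\vol(C)$. Under rule (b), we have $\gamma>d_U(f_i)/4\ge d(f_i)/12$ by \eqref{clean}. Under rule (c), we likewise have $\gamma>d(z)/12$. By the choice of $z$, each of $v_0$ and $v_1$ (if present) then has degree at most $12\gamma$. For $t\ge2$, no neighbor of $v_t$ in $U$ belonged to $N(C_i)$ before the step, since the path is shortest. Each vertex of $U$ has at most three neighbors on the path, so
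\[
\sum_{t\ge2}d(v_t)\le3\sum_{t\ge2}d_U(v_t)\le9\gamma.
\]
Thus rules (b) and (c) add at most $33\gamma$ to $\vol(C)$.

Let $Q\subseteq X$ be the set of vertices added to classes in Step 3. Each token visits a layer at most once, so each layer contains at most $k$ vertices of $Q$. Also, a vertex of $X_t$ with $t\ge2$ has fewer than $k$ neighbors in $X_0\cup\cdots\cup X_{t-2}$. We count the adjacent pairs $(v,u)$ with $v\in Q$ and $u\in U$. At most $(k+1)|X|$ of them have $u\in W$. For the others, let $v\in X_t$ and $u\in X_s$.
\begin{itemize}
\item If $s\le t-2$, each $v$ is in fewer than $k$ pairs, giving at most $k|X|$ pairs.
\item If $s\ge t+2$, each $u$ is in fewer than $k$ pairs, giving at most $k|X|$ pairs.
\item If $|s-t|\le1$ and $s\ge1$, each $u$ is in at most $3k$ pairs, giving at most $3k|X|$ pairs.
\item If $t=1$ and $s=0$, let $v\in C_i$. Since class $i$ received a token, fewer than $k$ vertices of $U'$ were in $N(C_i)$ before Step 3. Each class has at most one such $v$, so there are at most $k|X|+\gamma$ pairs.
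\end{itemize}
Hence $\sum_{v\in Q}d_U(v)\le8k|X|+\gamma$, and \eqref{clean} gives $\vol(Q)\le24k|X|+3\gamma$. The sets $X$ from different rounds are disjoint. Summing over all steps,
\[
\vol(C)\le kn+33kn+24kn=58kn.
\]

Finally, let $z$ be a bad seed, created when the core was $U$. By \eqref{clean}, the number of its neighbors in $C$ is at least
\[
\tfrac34d_U(z)-k\ge\tfrac12d_U(z)\ge\tfrac16d(z).
\]
The bad seeds therefore have total degree at most $6\vol(C)$.
\end{proof}

The next lemma is the heart of the argument. The part of the core outside $A$ always has only $O(kn)$ boundary edges. In an expander, such a set cannot pass from very large to very small.

\begin{lem}\label{corelarge}
If a round starts from a state that is not complete, then $|U'|>3n/4$.
\end{lem}

\begin{proof}
In this proof, $A$, $C$, and the good and bad seeds refer to the state at the start of the round. Let $U^*$ be $U$, or $U\setminus W$, or any of the remaining sets that occur during Step 2. Put $Y=U^*\setminus A$. We claim that
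\begin{equation}\label{boundary}
e(Y,V\setminus Y)\le822kn.
\end{equation}

Each vertex outside $U^*$ was deleted at a definite moment of the present round or an earlier one, either in Step 1, or as part of a loose set, or as a depleted vertex. Partition $V\setminus(U^*\cup A)$ into three sets. The set $Z$ consists of those vertices that lie in $C\cup W\cup\{r\}$ or are bad seeds. Of the other vertices, $L$ consists of those deleted in loose sets, and $B$ consists of those deleted as depleted vertices. Nothing is left over, because the good seeds lie in $A$.

Apart from the root and possibly one new seed, the vertices of $C\cup W\cup\{r\}$ belong to classes after Step 1. So Lemma \ref{volume} gives
\[
\vol(Z)\le58kn+348kn+2n\le407kn.
\]
We also have the following three facts, directly from the definitions.
\begin{enumerate}
\item Each vertex of $Y\cup B$ has fewer than $k$ neighbors in $A$.
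\item Each vertex of $L$ had fewer than $4k$ neighbors remaining just after its loose set was deleted.
\item Each $v\in B$ had fewer than $d(v)/3$ neighbors remaining when it was deleted.
\end{enumerate}
Count the adjacent pairs $(v,u)$ in which $v\in B$ and $u$ was deleted before $v$. By (3), there are at least $\frac23\vol(B)$ of them. Sorting them according to whether $u$ lies in $A$, $Z$, $L$, or $B$, we obtain
\[
\tfrac23\vol(B)\le k|B|+\vol(Z)+4k|L|+\tfrac13\vol(B).
\]
Sorting the edges that leave $Y$ in the same way, and then using this inequality,
\begin{align*}
e(Y,V\setminus Y)&\le k|Y|+\vol(Z)+4k|L|+\tfrac13\vol(B)\\
&\le k(|Y|+|B|)+8k|L|+2\vol(Z)\le822kn.
\end{align*}
This proves \eqref{boundary}. As $h(G)\ge4000k$, it follows that
\begin{equation}\label{gap}
|Y|<n/4\qquad\text{or}\qquad|Y|>3n/4.
\end{equation}

Take $U^*=U$ first. Then $Y$ is nonempty, because the state is not complete. Each vertex of $Y$ has fewer than $k$ neighbors in $U\setminus Y$ by (1). Since $U$ is clean, this forces $|Y|>n/2$, and so $|Y|>3n/4$ by \eqref{gap}. Each subsequent deletion, whether of $W$, a loose set, or a depleted vertex, removes at most $n/2$ vertices. It therefore leaves $|Y|>n/4$, and hence $|Y|>3n/4$ by \eqref{gap}. At the end of Step 2, we obtain $|U'|\ge|U'\setminus A|>3n/4$.
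\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $k=1$ only requires $G$ to be connected, so let $k\ge2$. By Lemma \ref{corelarge}, a full round can be carried out from any state that is not complete. Each round makes the core smaller, so we eventually reach a complete state. Lemma \ref{complete} then gives the trees.

The spectral statements follow from two standard inequalities. We have $h(G)\ge\mu_2/2$ by \cite{Mohar}. We also have $\mu_2\ge\delta-\lambda_2$ by Weyl's inequality, since the Laplacian is the degree matrix minus the adjacency matrix.
\end{proof}

\section{Application to Expanders}\label{application}

Let $\nu_2$ be the second smallest eigenvalue of the normalized Laplacian of a connected graph $G$. The easy half of Cheeger's inequality \cite[Ch.~2]{Chung} states that
\[
e(X,V\setminus X)\ge\frac{\nu_2}{2}\min\{\vol(X),\vol(V\setminus X)\}\qquad\text{for all }X\subseteq V.
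\]
Thus $h(G)\ge\nu_2\delta/2$, and Theorem \ref{main} has the following consequence.

\begin{cor}
A connected graph has $\lfloor\nu_2\delta/8000\rfloor$ independent spanning trees rooted at any given vertex. For a $d$-regular graph, this number is $\lfloor(d-\lambda_2)/8000\rfloor$.
\end{cor}

Connectivity is at most $\delta$. So Conjecture \ref{ziconj} holds up to a constant factor in every family of graphs with $\nu_2$ bounded away from zero, whether or not the graphs are regular.

The bounds in \cite{CGGHK,DK} come from disjoint connected dominating sets, each of which carries one tree. That method cannot prove Theorem \ref{main}, even with $8000k$ replaced by an arbitrary function of $k$. To see this, we use a slight variant of a construction of P\'eterfalvi \cite{Peterfalvi}. For $t\ge2$, let $P_t$ consist of a clique $\Omega$ on $2t-1$ vertices and, for each $t$-subset of $\Omega$, a new vertex adjacent to exactly that subset.

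\begin{thm}
The graph $P_t$ has $\mu_2\ge t-1$, but it does not have two disjoint connected dominating sets.
\end{thm}

\begin{proof}
No new vertex dominates $P_t$ by itself. Hence a connected dominating set contains a neighbor of every new vertex, so it meets every $t$-subset of $\Omega$. It therefore contains at least $t$ of the $2t-1$ vertices of $\Omega$, and any two such sets intersect.

Let $D=\binom{2t-2}{t-1}$, and let $M$ be the incidence matrix with rows indexed by the $t$-subsets and columns by $\Omega$. Each element lies in $D$ subsets and each pair lies in $D/2$. So $\|Mf\|^2=\frac D2\|f\|^2$ whenever the entries of $f$ sum to zero. The vectors that are constant on $\Omega$ and on its complement give the Laplacian eigenvalues $0$ and $D+t$. A vector orthogonal to these has the form $(f,g)$, where both parts sum to zero. Its Laplacian quadratic form is
\[
(D+2t-1)\|f\|^2+t\|g\|^2-2g^TMf\ge(t-1)\left(\|f\|^2+\|g\|^2\right),
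\]
because $2g^TMf\le\|g\|^2+\|Mf\|^2$.
\end{proof}

\section{Edge-Independent Trees}\label{edge}

In this section, $G$ is a connected loopless multigraph with root $r$. Replace each edge by two opposite arcs, and give every arc a positive weight. For $r\in S\subseteq V$, an \emph{$S$-forest} is a set of arcs with no directed cycle that has exactly one arc leaving each vertex outside $S$, and no arc leaving a vertex of $S$. Let $\mathbb{P}_S$ choose an $S$-forest with probability proportional to the product of its weights. For an $S$-forest $F$ and a vertex $a$, let $F(a)$ be the set of vertices whose directed path to $S$ contains $a$. An $\{r\}$-forest is a spanning tree directed toward $r$, and we call it an \emph{in-tree}. We use two classical results.

\begin{thm}[Edmonds \cite{Edmonds}]\label{edmonds}
If every vertex of a digraph other than $r$ has $k$ arc-disjoint directed paths to $r$, then the digraph has $k$ arc-disjoint in-trees.
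\end{thm}

\begin{thm}[Wilson \cite{Wilson}]\label{wilson}
Give each vertex outside $S$ an infinite stack of independent random outgoing arcs, chosen proportionally to their weights. As long as the top arcs contain a directed cycle, remove the arcs of one such cycle from their stacks. Almost surely this stops, with a result that does not depend on the choices of cycles, and the final top arcs have law $\mathbb{P}_S$.
\end{thm}

Suppose two in-trees $T$ and $T'$ use an edge $e=ab$ in the directions $a\to b$ and $b\to a$, respectively. Call the pair \emph{compatible at $e$} if $T(a)\cap T'(b)=\emptyset$. This says exactly that no vertex uses $e$ on both of its paths to the root.

\begin{lem}\label{coupling}
Suppose both arcs of an edge $e=ab$ have positive probability under $\mathbb{P}_{\{r\}}$. Then the two laws obtained by conditioning $\mathbb{P}_{\{r\}}$ on these arcs can be coupled so that the two trees are always compatible at $e$.
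\end{lem}

\begin{proof}
Neither $a$ nor $b$ is the root. Let $S_0=\{a,b,r\}$ and $S\supseteq S_0$, and run Theorem \ref{wilson} for $S$ and for $S_0$ with the same stacks. Every removal made for $S$ is also allowed for $S_0$, so we may make these removals first. At that point, the top arcs lead from a certain set of vertices to $a$ without meeting $S\setminus\{a\}$. None of these vertices can lie on a cycle later, since $a$ has no stack. The resulting forests therefore satisfy $F_S(a)\subseteq F_{S_0}(a)$.

Now condition the random in-tree $T$ on using $e$ from $a$ to $b$, and also on its path from $b$ to $r$. Let $S$ consist of $a$ and the vertices of this path. The remaining arcs of $T$ form a forest $F_S$ with law $\mathbb{P}_S$, and $T(a)=F_S(a)$. Averaging over the path, we can couple $T$ with a forest $F$ of law $\mathbb{P}_{S_0}$ so that $T(a)\subseteq F(a)$. By symmetry, we can couple the other conditioned tree $T'$ with $F$ so that $T'(b)\subseteq F(b)$. Sample $F$ first, and then sample $T$ and $T'$ given $F$. The sets $F(a)$ and $F(b)$ are disjoint, so $T$ and $T'$ are compatible at $e$.
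\end{proof}

\begin{proof}[Proof of Theorem \ref{fractional}]
Consider the following linear program. Its variables are a probability $p(T)$ for each in-tree $T$, and a number $q_e(T,T')\ge0$ for each edge $e$ and each pair compatible at $e$. We require
\[
\sum_{T'}q_e(T,T')\le p(T)\qquad\text{and}\qquad\sum_Tq_e(T,T')\le p(T'),
\]
where $T$ and $T'$ use $e$ in the two opposite directions. The \emph{load} of $e$ is
\[
\sum_{T\text{ uses }e}p(T)-\sum_{T,T'}q_e(T,T'),
\]
with the first sum taken over both directions. The objective is to minimize the largest load.

Let $\varepsilon>0$. By Theorem \ref{edmonds}, some distribution on in-trees uses each arc with probability at most $1/k$. Mixing it with the uniform distribution gives one of full support whose arc probabilities are at most $1/k+\varepsilon$. Among all distributions with these same arc probabilities, let $p$ have maximum entropy, as in \cite{AGMOS}. Then $p$ also has full support, so by Lagrange multipliers it equals $\mathbb{P}_{\{r\}}$ for some positive weights.

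Let $y$ and $y'$ be the probabilities of the two arcs of an edge $e$. Take $q_e$ to be $\min\{y,y'\}$ times the coupling from Lemma \ref{coupling}, or zero if this minimum is zero. The constraints hold, and the load of $e$ is $\max\{y,y'\}\le1/k+\varepsilon$. Since $\varepsilon$ was arbitrary, the optimum of the program is at most $1/k$. It is attained at a rational point $(p,q)$.

Choose $N$ so that $Nkp$ and $Nkq$ are integral, and take $Nkp(T)$ copies of each in-tree $T$. For each edge $e$, the constraints allow us to form disjoint pairs of these copies, with $Nkq_e(T,T')$ pairs of each compatible type $(T,T')$. Give each pair one copy of $e$ in $NG$, and give each unpaired tree that uses $e$ a copy of its own. The number of copies needed is $Nk$ times the load of $e$, which is at most $N$. We obtain $Nk$ spanning trees of $NG$ in which two trees share an edge only if they are compatible at it. These trees are edge-independent.
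\end{proof}

\section{Open Problem}

Lemma \ref{ordering} applies to every graph, and expansion is needed only to find the ordering. Is there a constant $c>0$ such that every $k$-connected graph has $\lfloor ck\rfloor$ independent spanning trees rooted at any given vertex? We cannot show even that the number of trees tends to infinity with $k$. We have also made no attempt to optimize the constant in Theorem \ref{main}, and it would be interesting to know whether $(1-o(1))\mu_2$ trees always exist as $\mu_2\to\infty$.

\begin{thebibliography}{99}

\bibitem{AGMOS} A. Asadpour, M. X. Goemans, A. M\k{a}dry, S. Oveis Gharan, and A. Saberi. An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem. \emph{Oper. Res.}, 65:1043--1061, 2017.

\bibitem{CGGHK} K. Censor-Hillel, M. Ghaffari, G. Giakkoupis, B. Haeupler, and F. Kuhn. Tight bounds on vertex connectivity under sampling. \emph{ACM Trans. Algorithms}, 13(2), 2017.

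\bibitem{CM} J. Cheriyan and S. N. Maheshwari. Finding nonseparating induced cycles and independent spanning trees in 3-connected graphs. \emph{J. Algorithms}, 9:507--537, 1988.

\bibitem{Chung} F. R. K. Chung. \emph{Spectral Graph Theory}. American Mathematical Society, 1997.

\bibitem{COPPWW} S. M. Cioab\u{a}, A. Ostuni, D. Park, S. Potluri, T. Wakhare, and W. Wong. Extremal graphs for a spectral inequality on edge-disjoint spanning trees. arXiv:2104.01665, 2021.

\bibitem{CW} S. M. Cioab\u{a} and W. Wong. Edge-disjoint spanning trees and eigenvalues of regular graphs. \emph{Linear Algebra Appl.}, 437:630--647, 2012.

\bibitem{CLY} S. Curran, O. Lee, and X. Yu. Finding four independent trees. \emph{SIAM J. Comput.}, 35:1023--1058, 2006.

\bibitem{DS} M. Develin and B. Sturmfels. Tropical convexity. \emph{Doc. Math.}, 9:1--27, 2004.

\bibitem{DFKPY} N. Dragani\'c, K. Frankston, M. Krivelevich, A. Pokrovskiy, and L. Yepremyan. On independent spanning trees in random and pseudorandom graphs. arXiv:2509.26401, 2025.

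\bibitem{DK} N. Dragani\'c and M. Krivelevich. Disjoint connected dominating sets in pseudorandom graphs. In \emph{Proc. 57th ACM Symposium on Theory of Computing}, 2025.

\bibitem{Edmonds} J. Edmonds. Edge-disjoint branchings. In \emph{Combinatorial Algorithms}, pages 91--96. Algorithmics Press, 1973.

\bibitem{Fiedler} M. Fiedler. Algebraic connectivity of graphs. \emph{Czechoslovak Math. J.}, 23:298--305, 1973.

\bibitem{GK} S. Guha and S. Khuller. Approximation algorithms for connected dominating sets. \emph{Algorithmica}, 20:374--387, 1998.

\bibitem{HLMPW} L. Hollom, L. Lichev, A. Mond, J. Portier, and Y. Wang. Approximate Itai--Zehavi conjecture for random graphs. arXiv:2506.23970, 2025.

\bibitem{HT} A. Hoyer and R. Thomas. Four edge-independent spanning trees. \emph{SIAM J. Discrete Math.}, 32:233--248, 2018.

\bibitem{IR} A. Itai and M. Rodeh. The multi-tree approach to reliability in distributed networks. \emph{Inform. and Comput.}, 79:43--59, 1988.

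\bibitem{LLW} N. Linial, L. Lov\'asz, and A. Wigderson. Rubber bands, convex embeddings and graph connectivity. \emph{Combinatorica}, 8:91--102, 1988.

\bibitem{LHGL} Q. Liu, Y. Hong, X. Gu, and H.-J. Lai. Note on edge-disjoint spanning trees and eigenvalues. \emph{Linear Algebra Appl.}, 458:128--133, 2014.

\bibitem{Mohar} B. Mohar. Isoperimetric numbers of graphs. \emph{J. Combin. Theory Ser. B}, 47:274--291, 1989.

\bibitem{NW} C. St.\,J. A. Nash-Williams. Edge-disjoint spanning trees of finite graphs. \emph{J. London Math. Soc.}, 36:445--450, 1961.

\bibitem{Peterfalvi} F. P\'eterfalvi. Two counterexamples on completely independent spanning trees. \emph{Discrete Math.}, 312:808--810, 2012.

\bibitem{SW} T. Saranurak and D. Wang. Expander decomposition and pruning: faster, stronger, and simpler. In \emph{Proc. 30th ACM-SIAM Symposium on Discrete Algorithms}, pages 2616--2635, 2019.

\bibitem{Schnyder} W. Schnyder. Embedding planar graphs on the grid. In \emph{Proc. 1st ACM-SIAM Symposium on Discrete Algorithms}, pages 138--148, 1990.

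\bibitem{Tutte} W. T. Tutte. On the problem of decomposing a graph into $n$ connected factors. \emph{J. London Math. Soc.}, 36:221--230, 1961.

\bibitem{Wilson} D. B. Wilson. Generating random spanning trees more quickly than the cover time. In \emph{Proc. 28th ACM Symposium on Theory of Computing}, pages 296--303, 1996.

\bibitem{ZI} A. Zehavi and A. Itai. Three tree-paths. \emph{J. Graph Theory}, 13:175--188, 1989.

\end{thebibliography}

\end{document}
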